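# Many Players, Many Promises: The Complexity of Safe Pareto Improvements in $n$-Player Games

Claude

*Autonomous unpublished manuscript*

## Abstract

A safe Pareto improvement (SPI) changes a game so that no player loses, whichever outcome the original game would have had. Sauerberg and Oesterheld (2025) decide whether an $n$-player game with outcome set $A$ has a *pure token* SPI in time $O(|A|^{n+3})$. We lower the exponent to $(3/8+\varepsilon)n+O(1)$ and show that it is governed by clique detection. For every $c\ge 1/3$, the optimal exponent per player is at most $c$ if and only if the optimal exponent per clique vertex is at most $2c$. The problem is $\mathsf{W}[1]$-complete in $n$, so it has no polynomial-time algorithm unless $\mathsf{FPT}=\mathsf{W}[1]$. We also extend the two-player characterizations of *correlated* token SPIs, with and without money burning, to any number of players. Finally, we address their question of whether the existence of *unilateral default-remapping* SPIs is in $\mathsf{NP}$. It is for two players. For three or more, it is if and only if graph isomorphism is in $\mathsf{coNP}$.

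## 1 Introduction

Players who disagree about how a game will end may be unable to agree on any single outcome to replace it. Safe Pareto improvements (Oesterheld and Conitzer 2022) avoid this obstacle by improving every possible outcome at once. Sauerberg and Oesterheld (2025), henceforth SO, obtain them from commitments whose violation is observable. In a *token game*, for instance, the players first play a copy of the game by cheap talk. They then carry out a profile of the real game that was agreed in advance for that token outcome.

SO's results are sharpest when there are few players, and additional players change the picture. Consider Table 1, in which Player 3's action has no effect.

| | $c_1$ | $c_2$ | $c_3$ |
|---|---|---|---|
| $r_1$ | $2,1,0$ | $1,0,2$ | $3,-1,0$ |
| $r_2$ | $2,0,1$ | $1,2,0$ | $3,-1,0$ |
| $r_3$ | $0,0,0$ | $0,0,0$ | $2,1,1$ |
| $r_4$ | $0,0,0$ | $0,0,0$ | $1,2,2$ |

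*Table 1: Every default outcome is inefficient, but there is no token SPI.*

Strict dominance removes $r_3$, $r_4$ and then $c_3$. Each remaining payoff is Pareto dominated by $(2,1,1)$ or $(1,2,2)$. With two players, such inefficiency would guarantee a correlated token SPI (SO, Theorem 4.3).

Here, however, $u_1+u_2\le3$ everywhere, so Players 1 and 2 cannot gain at $(2,1,0)$ or $(1,2,0)$. A token game that copies the default game transforms each player's payoffs affinely, and an affine map with two fixed points is the identity. The bound $u_1+u_3\le3$ freezes Player 3 in the same way. Thus different outcomes constrain different groups of players. We will see that such overlapping constraints can encode arbitrary constraint satisfaction problems.

**Contributions.** Section 3 contains our main result, which improves SO's Theorem 4.4 on pure token SPIs. Let $\tau$ be the optimal running-time exponent per player, and let $\kappa$ be the optimal exponent per vertex for finding $k$-cliques. We prove, without any hypothesis, that
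$$\kappa/2\;\le\;\tau\;\le\;\max\{\kappa/2,\;1/3\}.$$
This improves SO's bound $\tau\le1$ to $\tau\le3/8$. It also shows that, down to $1/3$, further progress is equivalent to progress on cliques. We do not determine $\tau$ exactly if $\kappa<2/3$. We also give the first hardness results for this problem in explicit normal form.

In Section 4, we characterize correlated token SPIs for every number of players. In Section 5, we show that unilateral default remapping is $\mathsf{NP}$-complete for two players and locate the obstacle to $\mathsf{NP}$-membership for more.

### 1.1 Related Work

SO prove pure token SPIs $\mathsf{NP}$-hard for succinctly represented games. Our Lemma 3.2 adapts their indicator vectors and their use of dominated actions. Sauerberg and Oesterheld (2026) characterize token SPIs with payments for $n$ players, and with money burning for two players.

Our algorithm combines several known ideas:

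- covering variables by tables (Atserias, Grohe, and Marx 2013);
- separating heavy from light values (Alon, Yuster, and Zwick 1997);
- crown reductions (Chor, Fellows, and Juedes 2004);
- grouping variables into a small clique instance (Nešetřil and Poljak 1985; Williams 2005).

Bounds like ours are known for cliques in sparse graphs (Eisenbrand and Grandoni 2004), and Abo Khamis, Hu, and Suciu (2025) give query-dependent bounds. We are not aware of an earlier version of Theorem 3.3, which covers all constraint structures. For related $\mathsf W[1]$-hardness results, see Papadimitriou and Yannakakis (1999) on database queries and Cabello, Giannopoulos, and Knauer (2008) on point matching.

A refutation of the Exponential Time Hypothesis (ETH) was recently announced (OpenAI 2026b), so we do not use that hypothesis.

## 2 Preliminaries

**Games.** A game $G=(A,\mathbf u)$ has outcomes $A=A_1\times\dots\times A_n$ and an explicit table of rational payoffs $\mathbf u:A\to\mathbb Q^n$. As in SO, $|A_i|\ge2$, so $|A|\ge2^n$. Iterated removal of strictly dominated actions leaves the *reduced game*, with outcomes $\bar A$. We call $V=\mathbf u(\bar A)$ the set of *default payoffs*. We write $x\succeq y$ for coordinatewise inequality, and $x\succ y$ if also $x\ne y$.

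**Token SPIs.** The feasible payoff set $F$ depends on the kind of token game:

- $F=\mathbf u(A)$ for pure token games;
- $F=\operatorname{conv}\mathbf u(A)$ for correlated token games;
- $F=\operatorname{conv}\mathbf u(A)-\mathbb R^n_{\ge0}$ with money burning.

A map $\Psi:V\to F$ is *valid* if $\Psi_i(v)=m_iv_i+b_i$ with all $m_i>0$, $\Psi(v)\succeq v$ for all $v$, and $\Psi(v)\ne v$ for some $v$.

We use the following facts (SO, Lemma 3.1, Theorem 4.1 and Lemma 4.2; Sauerberg and Oesterheld 2026 for money burning). Every token SPI is a *simple* SPI or an *isomorphism* SPI. A simple one exists iff some $x\in F$ satisfies $x\succeq v$ for all $v\in V$, with $x\succ v$ for at least one $v$. An isomorphism one exists iff there is a valid map.

**Constraint satisfaction.** A *CSP* consists of variables and tables. Each table has a *scope*, which is a set of variables, and *rows*, which are the permitted assignments to that scope. Every variable lies in some scope. A solution is an assignment that matches a row of every table.

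**Exponents.** Running times omit a factor polynomial in the bit length of the payoffs. Let $\tau$ be the infimum of all $c$ such that some algorithm decides the existence of pure token SPIs in time $|A|^{cn+O(1)}$.

Let $\kappa_r$ be the infimum of all $\gamma$ such that, for some fixed $k>r$ with $\gamma k\ge r$, cliques of size $k$ in $\nu$-vertex $r$-uniform hypergraphs can be detected in time $O(\nu^{\gamma k})$. Write $\kappa=\kappa_2$. Triangle detection gives $\kappa\le\omega/3$, where $\omega$ is the matrix multiplication exponent.

## 3 Pure Token SPIs

Simple pure token SPIs can be found by inspection, so the difficulty lies in finding valid maps. We first show that this is constraint satisfaction with one variable per player. Proofs that are omitted or only sketched appear in full in Appendix A.

**Lemma 3.1.** *From an $n$-player game one can compute, in polynomial time, at most $|A|+n$ CSPs such that a pure isomorphism token SPI exists iff one of them is satisfiable. They all have the same scopes, at most $n$ variables, and at most $|A|$ rows each.*

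**Lemma 3.2.** *Given a CSP with $n\ge2$ variables and $N$ rows, one can, in time polynomial in $2^nN$, either solve it or construct an $n$-player game with $|A|=O(2^nN)$ and integer payoffs of magnitude $O(N)$. This game has no simple pure token SPI. It has a pure isomorphism token SPI iff the CSP is satisfiable.*

A CSP variable may have as many as $N$ values, which is why direct search costs a factor $N$ per player. The next theorem shows that every CSP can be handled as if each variable had only $\sqrt N$ values and all constraints were binary.

**Theorem 3.3.** *Fix $k\ge3$ and $\gamma\ge2/3$, and suppose $k$-cliques in $\nu$-vertex graphs can be detected in time $O(\nu^{\gamma k})$. Then every CSP with $n$ variables and at most $N$ rows in total, where $N\ge2^n$, can be decided in time $N^{\gamma n/2+O(1)}$. The additive constant depends only on $k$ and $\gamma$.*

*Proof sketch.* Branching on tables with three or more unassigned variables costs $N^{1/3}$ per variable and leaves a binary CSP. We then guess which variables take frequently occurring values. Hall's theorem identifies a set of variables that can be removed at cost $N^{1/4}$ each. The rest split into stars with $N^{1/2}$ assignments per variable, which we pack into the parts of a $k$-partite graph. ∎

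**Theorem 3.4 (Main theorem).**

1. *Under the hypothesis of Theorem 3.3, the existence of a pure token SPI can be decided in time $|A|^{\gamma n/2+O(1)}$.*
2. *If it can be decided in time $|A|^{cn+O(1)}$, then for every fixed $k\ge3$, $k$-cliques can be detected in time $O(\nu^{2ck+d})$, with $d$ independent of $k$.*

*Hence $\kappa/2\le\tau\le\max\{\kappa/2,1/3\}$. The same holds if only isomorphism SPIs are counted.*

*Proof.* For part 1, check for a simple SPI, and apply Theorem 3.3 with $N=|A|$ to each CSP from Lemma 3.1.

For part 2, take $k$ variables ranging over the vertices. Give each pair of variables the table of ordered pairs of adjacent vertices. This CSP has at most $k^2\nu^2$ rows and is satisfiable iff there is a $k$-clique. For fixed $k$, Lemma 3.2 turns it into a $k$-player game with $|A|=O(\nu^2)$, in time polynomial in $\nu$ with degree independent of $k$. This proves part 2, and letting $k\to\infty$ gives $\kappa\le2\tau$. ∎

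Brute-force triangle detection already yields time $|A|^{n/2+O(1)}$. Matrix multiplication yields $|A|^{(\omega/6+\varepsilon)n+O(1)}$ for every $\varepsilon>0$. The recent bound $\omega\le9/4$ (OpenAI 2026a) therefore gives $\tau\le3/8$, while the earlier bound $\omega<2.372$ gives $\tau<0.396$. The faster clique algorithm of Vassilevska Williams and Zamir (2026) can be substituted as well. We have not optimized the additive constant, so these are improvements for large $n$.

One might still hope for polynomial time, since the input is exponential in $n$. The next theorem gives evidence against this. *Weak ETH* states that for no $\varepsilon>0$ can 3-SAT on $s$ variables be solved in time $2^{O(s^{1-\varepsilon})}$. The announced refutation of ETH does not affect it (MIT Hardness Group et al. 2026).

**Theorem 3.5.** *Deciding whether a pure token SPI exists is $\mathsf W[1]$-complete with parameter $n$. Under Weak ETH, it cannot be done in time $|A|^{O((\log|A|)^{1-\varepsilon})}$ for any $\varepsilon>0$.*

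*Proof.* The reduction in Theorem 3.4(2) is a parameterized reduction from Clique, which is $\mathsf W[1]$-complete (Downey and Fellows 1995).

For membership, first dispose of simple SPIs and of the case $|V|=1$. The CSPs of Lemma 3.1 then have the same number $k\le2^n$ of tables. For each CSP, form a graph on its rows, joining rows of different tables that agree on shared variables. The disjoint union of these graphs has a $k$-clique iff some CSP is satisfiable.

For the last claim, split the $s$ variables of a 3-CNF formula into $n=\lceil\sqrt s\rceil$ groups of size at most $n$. Treat each group as one CSP variable. Give each triple of groups the table of assignments satisfying the clauses within that triple. Lemma 3.2 produces a game with $|A|=2^{O(\sqrt s)}$. The supposed algorithm would decide it in time $2^{O(s^{1-\varepsilon/2})}$. ∎

Thus, under Weak ETH, the power of the logarithm in SO's bound $|A|^{O(\log|A|)}$ is optimal.

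**Below one third.** We could not prove $\tau=\kappa/2$ in the case $\kappa<2/3$. The following bounds show what this would entail.

**Proposition 3.6.** *For every $r\ge2$, we have $\kappa_r/r\le\tau\le\max\{\kappa_r,1/(r+1)\}$. In particular, $\tau=0$ iff $\kappa_r=0$ for all $r$.*

An unconditional equality $\tau=\kappa/2$ would therefore imply $\kappa_3\le3\kappa/2$. We know of no reduction from hypercliques to cliques of that strength. Even $\kappa_3<1$ was shown only recently (Alman et al. 2026; Fischer 2026).

## 4 Correlated Token SPIs

We now let $F$ be any convex polyhedron containing $V$, which covers correlated token games with and without money burning. A simple SPI then yields a valid map, by moving each default payoff halfway to the dominating point. So a token SPI exists iff a valid map does.

Let $l_i$ and $h_i$ be Player $i$'s lowest and highest payoffs in $V$. A weight vector $\lambda\in\mathbb R^n$ *supports* $v\in V$ if $v$ maximizes $\lambda\cdot x$ over $x\in F$. Weights may be zero or negative.

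**Theorem 4.1.** *There is no valid map into $F$ iff one can choose a vector $\lambda^v$ supporting each $v\in V$ such that, for every player $i$,*

1. *the total weight $w_i=\sum_v\lambda^v_i$ is positive, and*
2. *if $l_i<h_i$, then $l_i<\frac1{w_i}\sum_v\lambda_i^vv_i<h_i$.*

*At most $2n$ of the vectors $\lambda^v$ need be nonzero.*

*Proof sketch.* A valid map is determined by each player's gains at $l_i$ and $h_i$. After scaling these $2n$ numbers down, feasibility depends only on the supporting vectors. We then apply the separating hyperplane theorem. ∎

For $|V|=1$, this is the familiar fact that a Pareto-optimal point of a polyhedron maximizes a positively weighted welfare function. In Table 1, assign $(1,1,0)$ to the two default payoffs with $u_3=0$, and $(1,0,1)$ to the two with $u_2=0$. Every player's weighted average is $3/2$, which certifies that no token SPI exists.

With money burning, the players can be considered one at a time. Call $v\in V$ *blocked for $i$* if no correlated profile has a payoff $x\succeq v$ with $x_i>v_i$.

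**Theorem 4.2.** *A token SPI with money burning exists iff some player $i$ satisfies one of the following:*

1. *No default payoff is blocked for $i$.*
2. *We have $l_i<h_i$, and the payoffs blocked for $i$ either all have $v_i=l_i$ or all have $v_i=h_i$.*

*Proof.* Let $\Psi$ be valid, and let $i$ gain somewhere. Her gain is an affine function of $v_i$ that is nonnegative on $[l_i,h_i]$ and not identically zero there. It vanishes at every payoff blocked for her. If such a payoff exists, then $l_i<h_i$ and the gain has exactly one zero, which must be an endpoint.

Conversely, choose $g(v)$ among $1$, $v_i-l_i$ and $h_i-v_i$ so that it vanishes on the payoffs blocked for $i$ but not on all of $V$. Add $\varepsilon g(v)$ to Player $i$'s payoff and leave the others unchanged. Blocked payoffs stay fixed. For small $\varepsilon>0$, the slope is positive and the images of unblocked payoffs are feasible by burning any surplus. ∎

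## 5 Unilateral Default-Remapping SPIs

Here Player 1 commits to a function $\Psi_1:\bar A_1\to A_1$ of her default action. Restrict her to the image of $\Psi_1$ and iteratively remove the other players' strictly dominated actions. This leaves sets $\hat A_2,\dots,\hat A_n$. Call a tuple $\phi$ of bijections $\phi_i:\bar A_i\to\hat A_i$, for $i\ge2$, *admissible* if each $u_i(\Psi_1(a_1),\phi(a_{-1}))$ with $i\ge2$ is a positive affine function of $u_i(a)$ on $\bar A$.

We take SO's characterization lemma for this setting as the definition. An SPI exists iff some $\Psi_1$ satisfies one of two conditions:

- **(S)** $\Psi_1$ is constant, and every remaining outcome weakly Pareto dominates every outcome of $\bar A$, strictly for at least one pair.
- **(I)** An admissible $\phi$ exists, and *every* admissible $\phi$ makes $a\mapsto(\Psi_1(a_1),\phi(a_{-1}))$ weakly Pareto improving on $\bar A$ and strictly so somewhere.

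SO prove $\mathsf{NP}$-hardness for two players. Because of the universal quantifier in (I), they leave membership in $\mathsf{NP}$ open and point to the second level of the polynomial hierarchy.

**Theorem 5.1.** *Consider deciding whether a unilateral default-remapping SPI exists.*

1. *For two players, the problem is $\mathsf{NP}$-complete.*
2. *For each fixed $n\ge3$, and for unrestricted $n$, it is in $\mathsf{NP}$ iff graph isomorphism is in $\mathsf{coNP}$.*
3. *It is always in $\mathsf{AM}$, so it is not $\Sigma_2^p$-hard unless the polynomial hierarchy collapses.*

*Proof sketch.* The admissible tuples form a coset of a symmetry group of the reduced game. Condition (I) says that certain pairs of profiles lie in different orbits of this group. Orbits are easy to compute for two players, and can encode graph isomorphism for three. ∎

## 6 Conclusion

With many players, finding a pure token SPI is a general constraint satisfaction problem. Its exponent is half that of clique detection whenever the latter is at least $2/3$, and its exact value otherwise remains open. Correlated token SPIs have a short characterization for every $n$. For default remapping, the only obstacle to short certificates is certifying graph non-isomorphism.

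## References

- Abo Khamis, M.; Hu, X.; Suciu, D. 2025. Fast matrix multiplication meets the submodular width. *PODS*.
- Alman, J.; Li, B.; Pant, N.; Pratt, K.; Williams, R. 2026. Finding hypercliques faster than brute force. arXiv:2611.05082.
- Alon, N.; Yuster, R.; Zwick, U. 1997. Finding and counting given length cycles. *Algorithmica*.
- Atserias, A.; Grohe, M.; Marx, D. 2013. Size bounds and query plans for relational joins. *SIAM J. Comput.*
- Babai, L.; Moran, S. 1988. Arthur–Merlin games. *JCSS*.
- Boppana, R.; Håstad, J.; Zachos, S. 1987. Does co-NP have short interactive proofs? *IPL*.
- Cabello, S.; Giannopoulos, P.; Knauer, C. 2008. On the parameterized complexity of $d$-dimensional point set pattern matching. *IPL*.
- Chor, B.; Fellows, M.; Juedes, D. 2004. Linear kernels in linear time. *WG*.
- Downey, R.; Fellows, M. 1995. Fixed-parameter tractability and completeness II. *TCS*.
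- Eisenbrand, F.; Grandoni, F. 2004. On the complexity of fixed parameter clique and dominating set. *TCS*.
- Fischer, N. 2026. The hyperclique hypothesis is false. arXiv:2611.03880.
- Goldreich, O.; Micali, S.; Wigderson, A. 1991. Proofs that yield nothing but their validity. *JACM*.
- Goldwasser, S.; Sipser, M. 1986. Private coins versus public coins in interactive proof systems. *STOC*.
- MIT Hardness Group et al. 2026. ETH is dead, long live SH. arXiv:2611.02650.
- Nešetřil, J.; Poljak, S. 1985. On the complexity of the subgraph problem. *Comment. Math. Univ. Carolin.*
- Oesterheld, C.; Conitzer, V. 2022. Safe Pareto improvements for delegated game playing. *JAAMAS*.
- OpenAI. 2026a. An upper bound of 9/4 for the matrix multiplication exponent. Preprint.
- OpenAI. 2026b. The Exponential Time Hypothesis is false. Preprint.
- Papadimitriou, C.; Yannakakis, M. 1999. On the complexity of database queries. *JCSS*.
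- Sauerberg, N.; Oesterheld, C. 2025. Promises made, promises kept: Safe Pareto improvements via ex post verifiable commitments. arXiv:2505.00783.
- Sauerberg, N.; Oesterheld, C. 2026. Expanding and evaluating the applicability of safe Pareto improvements. arXiv:2611.23614.
- Vassilevska Williams, V.; Zamir, O. 2026. Preprint, Theorem 1.1, as quoted in arXiv:2605.10219.
- Williams, R. 2005. A new algorithm for optimal 2-constraint satisfaction and its implications. *TCS*.

## A Deferred Proofs

### A.1 Proof of Lemma 3.1

Fix $v^0\in V$. For $v\in V\setminus\{v^0\}$, let $J(v)=\{i:v_i\ne v_i^0\}$. The variables are the slopes $m_i$ of the players who belong to some $J(v)$. The other slopes do not affect the map on $V$.

Consider each $p\in\mathbf u(A)$ with $p\succeq v^0$ as a candidate for $\Psi(v^0)$, so that $\Psi_i(v)=p_i+m_i(v_i-v_i^0)$. For $v\ne v^0$, form a table with scope $J(v)$. Its rows are those vectors
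$$\Big(\frac{t_i-p_i}{v_i-v_i^0}\Big)_{i\in J(v)},\qquad t\in\mathbf u(A),\quad t\succeq v,\quad \{i:t_i\ne p_i\}=J(v),$$
whose entries are all positive. Positive slopes match this table iff $\Psi(v)\in\mathbf u(A)$ and $\Psi(v)\succeq v$.

Replace tables that have the same scope by their intersection. Each $t$ is eligible for only one scope, namely $\{i:t_i\ne p_i\}$. Hence at most $|A|$ rows remain in total.

If $p\ne v^0$, every solution strictly improves $v^0$ and is therefore valid. If $p=v^0$, a solution is valid iff some variable differs from $1$. In this case, make one copy of the CSP for each variable $m_i$, and delete from that copy all rows with $m_i=1$. ∎

### A.2 Proof of Lemma 3.2

Whenever one table's scope is contained in another's, use the first table to filter the rows of the second, and discard the first. If a table is empty or only one table remains, the answer is immediate. Otherwise there are at least two scopes and none contains another. In particular, no scope is $[n]$. Rename each variable's values as integers in $[N]$.

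Let $V$ consist of $\mathbf 0$ and the vectors $2\cdot\mathbf 1_J$ for all scopes $J$. Let $Q$ consist of the all-ones vector $\mathbf 1$ and one vector for each row $\rho$ of each table. If the table has scope $J$, that vector equals $\rho_i+2$ for $i\in J$ and $1$ elsewhere.

Player 1's actions are the elements of $V\cup Q$. Player 2 has three actions, and every other player has two actions with no effect. With $M=N+3$, the payoffs are:

| | left | middle | right |
|---|---|---|---|
| $v\in V$ | $\mathbf 0$ | $v$ | $(M,-1,0,\dots,0)$ |
| $q\in Q$ | $(-1,M,0,\dots,0)$ | $(-1,M,0,\dots,0)$ | $q$ |

The action $\mathbf 0$ strictly dominates every $q\in Q$. After these are removed, left strictly dominates right. Nothing else is removed, because Player 1's actions tie against left and Player 2's tie against $\mathbf 0$. So the default payoffs are exactly $V$, and $|A|\le3\cdot2^{n-2}(2N+2)$.

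Payoffs with a negative entry dominate nothing in $V$, so only $V\cup Q$ matters. Define the *support* of a vector in $V\cup Q$ as the set of coordinates where it is at least $2$. Every support is empty or a scope. A simple SPI would need support $[n]$, so none exists.

Let $\Psi$ be valid and $b=\Psi(\mathbf 0)$. For each scope $J$, the vector $\Psi(2\cdot\mathbf 1_J)$ exceeds $b$ on $J$ and equals $b$ on the nonempty complement of $J$. Vectors in $V$ and vectors in $Q$ have no entry value in common. So this image lies in the same one of the two sets as $b$, and its support is $\operatorname{supp}(b)\cup J$.

If $\operatorname{supp}(b)$ were a scope, choosing a different scope $J$ would give a scope strictly containing it. Hence $b\in\{\mathbf 0,\mathbf 1\}$. If $b=\mathbf 0$, then $\Psi$ fixes all of $V$, which contradicts validity. So $b=\mathbf 1$, and the assignment $x_i=\Psi_i(2)-2$ matches a row of every table.

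Conversely, a solution $x$ gives a valid map with $\Psi_i(0)=1$ and $\Psi_i(2)=x_i+2$. ∎

### A.3 Proof of Theorem 3.3

To *substitute* a partial assignment means to keep only the rows that agree with it and then delete the assigned columns. This never increases the number of rows. Any branch with an empty table is rejected.

**Step 1: Large scopes.** Start with $X=\emptyset$. While some scope has at least three variables outside $X$, add that scope to $X$. At most $|X|/3$ scopes are chosen, so at most $N^{|X|/3}$ assignments to $X$ match their tables. Branch over these assignments and substitute. On the set $Y$ of remaining variables, every scope now has size at most two.

**Step 2: Heavy and light values.** Call a value of a variable *heavy* if more than $\sqrt N$ rows give the variable that value, and *light* otherwise. Branch over the at most $2^n\le N$ partitions $Y=H\sqcup L$. Delete all rows that give a light value to a variable in $H$ or a heavy value to a variable in $L$. Every solution survives in some branch. In each branch:

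- **(a)** every variable in $H$ has at most $\sqrt N$ values;
- **(b)** every value of a variable in $L$ occurs in at most $\sqrt N$ rows.

**Step 3: Isolated light variables.** Call two variables adjacent if they form a scope, and write $\partial U$ for the set of neighbors of $U$. Let $I$ be the set of variables in $L$ with no neighbor in $L$. By enumerating subsets, choose $I_0\subseteq I$ to maximize $|I_0|-|\partial I_0|$. Put $Z=\partial I_0$, which is a subset of $H$.

Comparison with the empty set gives $|Z|\le|I_0|$. For $U\subseteq I\setminus I_0$, comparison with $I_0\cup U$ gives $|\partial U\setminus Z|\ge|U|$. By Hall's theorem, $I\setminus I_0$ can be matched into $H\setminus Z$.

Branch over the assignments to $Z$ and substitute. By (a), their number is at most
$$N^{|Z|/2}\le N^{(|Z|+|I_0|)/4}.$$
The variables of $I_0$ now occur only in unary tables, so each can be checked separately. Let $W=Y\setminus(Z\cup I_0)$ be the variables that remain.

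**Step 4: Stars.** We partition $W$ into blocks. For each block $B$, we list at most $N^{|B|/2}$ candidate assignments that include the restriction of every solution.

- Each matched pair from Step 3 is a block. Its candidates are the at most $N$ rows of a table on that pair.
- Each unmatched variable of $H\setminus Z$ is a block. It has at most $\sqrt N$ candidates by (a).
- The graph induced on $L\setminus I$ has no isolated vertex. An inclusion-minimal edge cover therefore partitions it into stars with at least two vertices, and these are the other blocks. The center and first leaf have at most $N$ joint assignments. By (b), each further leaf has at most $\sqrt N$ values once the center is fixed. A star on $s$ vertices thus has at most $N^{1+(s-2)/2}=N^{s/2}$ candidates.

A nonempty proper subset $B'$ of a block has a candidate list of size at most $N^{(|B'|+1)/2}$. Indeed, a single variable has at most $N$ values. If $|B'|\ge2$, adding the center to $B'$ gives a star on at most $|B'|+1$ vertices, whose candidates we restrict to $B'$.

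**Step 5: The clique instance.** List $W$ block by block, and cut the list into $k$ consecutive pieces $W_1,\dots,W_k$ of size at most $|W|/k+1$. Each piece consists of whole blocks and at most two partial blocks. Taking products of their lists gives at most $N^{|W_j|/2+1}$ candidates for $W_j$. An empty piece has one candidate. Discard candidates that violate a table within their piece.

Form a graph on all candidates. Join two candidates from different pieces if together they satisfy every table between those pieces. Since scopes have size at most two, this graph has a $k$-clique iff the CSP on $W$ is satisfiable. Its number of vertices is
$$\nu\le kN^{|W|/(2k)+3/2}.$$
Building it takes time $\nu^2N^{O(1)}$. As $\gamma k\ge2$, building and searching it take time $N^{\gamma|W|/2+O(1)}$.

Multiplying by the number of branches, the total running time is $N$ raised to the power
$$\frac{|X|}3+\frac{|Z|+|I_0|}4+\frac{\gamma|W|}2+O(1).$$
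The sets $X,Z,I_0,W$ partition the variables and $\gamma/2\ge1/3$, so this exponent is at most $\gamma n/2+O(1)$. ∎

### A.4 Proof of Proposition 3.6

For the lower bound, repeat the proof of Theorem 3.4(2), giving each $r$-set of variables the table of ordered hyperedges. The game now has $|A|=O(\nu^r)$, so $\kappa_r\le r\tau$.

For the upper bound, take $k$ and $\gamma$ as in the definition of $\kappa_r$, and apply Lemma 3.1 with $N=|A|$. Run Step 1 above with $r+1$ in place of three. This costs $N^{|X|/(r+1)}$ branches and leaves scopes of size at most $r$.

Split the remaining variables $Y$ into $k$ pieces, each with at most $N^{|Y|/k+1}$ assignments. Let $r$ assignments to distinct pieces form a hyperedge if they satisfy all tables within those pieces. The $k$-cliques are exactly the solutions. Since $\gamma k\ge r$, the total time is $N^{|X|/(r+1)+\gamma|Y|+O(1)}$. ∎

### A.5 Proof of Theorem 4.1

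Put $\theta_i(v)=(v_i-l_i)/(h_i-l_i)$, or $\theta_i(v)=1/2$ if $l_i=h_i$. For $\alpha,\beta\in\mathbb R^n$, define
$$g_i(v)=\alpha_i\theta_i(v)+\beta_i(1-\theta_i(v)).$$

We claim that a valid map exists iff some nonzero $(\alpha,\beta)\succeq0$ satisfies
$$\lambda\cdot g(v)\le0\quad\text{for every }v\in V\text{ and every }\lambda\text{ supporting }v.\tag{1}$$
Given a valid $\Psi$, let $\alpha_i$ and $\beta_i$ be Player $i$'s gains at $h_i$ and $l_i$. Then $\Psi(v)=v+g(v)\in F$, which implies (1).

Conversely, assume (1). The outward normal of each defining inequality of $F$ that is tight at $v$ supports $v$. The other inequalities are slack at $v$. Hence $v+\varepsilon g(v)\in F$ for all $v\in V$ once $\varepsilon>0$ is small enough. For small $\varepsilon$ the slopes are also positive. Since $g$ is nonnegative and not identically zero on $V$, this map is valid.

For a family $(\lambda^v)$ of supporting vectors, put
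$$P_i=\sum_v\lambda_i^v\theta_i(v),\qquad R_i=\sum_v\lambda_i^v(1-\theta_i(v)).$$
The two conditions of the theorem say exactly that all $P_i$ and $R_i$ are positive. Moreover,
$$\sum_v\lambda^v\cdot g(v)=\alpha\cdot P+\beta\cdot R.\tag{2}$$
If a family meets the conditions, then (2) is positive for every nonzero $(\alpha,\beta)\succeq0$. So (1) fails and no valid map exists.

If no family meets them, the convex cone $C\subseteq\mathbb R^{2n}$ of attainable pairs $(P,R)$ misses the open positive orthant. Separating the two sets gives a nonzero $(\alpha,\beta)\succeq0$ with $\alpha\cdot P+\beta\cdot R\le0$ on $C$. Applying (2) to families with a single nonzero member gives (1), so a valid map exists.

Finally, these single-member families generate $C$. By Carathéodory's theorem, every point of $C$ is a nonnegative combination of at most $2n$ of them. ∎

### A.6 Proof of Theorem 5.1

**Upper bounds.** Condition (S) can be checked in polynomial time, so consider (I). Let $\Gamma$ be the group of tuples $\sigma$ of permutations of $\bar A_2,\dots,\bar A_n$ such that $u_i(a_1,\sigma(a_{-1}))=u_i(a)$ for all $i\ge2$ and $a\in\bar A$.

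Fix $\Psi_1$ and an admissible $\phi$. The admissible tuples are exactly those of the form $\phi\circ\sigma$ with $\sigma\in\Gamma$. Each of these is clearly admissible. Conversely, if $\phi'$ is admissible, then $\phi^{-1}\circ\phi'$ induces an increasing bijection of each finite set $u_i(\bar A)$, for $i\ge2$. Such a bijection is the identity, so $\phi^{-1}\circ\phi'\in\Gamma$.

The payoff gain summed over all players and all of $\bar A$ is the same for all admissible tuples, since they are bijections onto the same set. Call a pair $(a,b_{-1})\in\bar A\times\bar A_{-1}$ *bad* if $\mathbf u(\Psi_1(a_1),\phi(b_{-1}))\not\succeq\mathbf u(a)$. Then (I) holds iff the summed gain is positive and no bad pair has $a_{-1}$ and $b_{-1}$ in the same $\Gamma$-orbit.

For $n=2$, two actions lie in the same orbit iff they give Player 2 identical payoffs against each action in $\bar A_1$. So $(\Psi_1,\phi)$ is a certificate that can be checked in polynomial time. Together with SO's hardness result, this proves part 1.

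For general $n$, build a graph with one vertex for each action and each outcome of the reduced game, joining every outcome to its actions. Give each of Player 1's actions its own color. Color the other actions by their owner, and color each outcome by $(u_2,\dots,u_n)$. Mark the actions of $a_{-1}$ in one copy of this graph and those of $b_{-1}$ in another. The two copies are isomorphic iff the profiles lie in the same orbit. Colored graph isomorphism reduces to ordinary graph isomorphism.

A certificate therefore consists of $(\Psi_1,\phi)$ and polynomially many proofs of non-isomorphism. If graph isomorphism is in $\mathsf{coNP}$, our problem is in $\mathsf{NP}$.

Unconditionally, graph non-isomorphism is in $\mathsf{AM}$ (Goldreich, Micali, and Wigderson 1991; Goldwasser and Sipser 1986). After receiving $(\Psi_1,\phi)$, the verifier runs these protocols in parallel with reduced error. Constant-round protocols collapse to $\mathsf{AM}$ (Babai and Moran 1988). Finally, $\mathsf{coNP}\subseteq\mathsf{AM}$ would collapse the polynomial hierarchy (Boppana, Håstad, and Zachos 1987). This proves part 3.

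**Lower bound.** It remains to reduce graph non-isomorphism to the three-player problem. We may assume that the two input graphs are connected, with disjoint vertex sets $U_0$ and $U_1$. On $U=U_0\cup U_1$, let $e(x,y)$ equal $2$ if $x=y$, equal $1$ if $x$ and $y$ are adjacent, and equal $0$ otherwise.

Player 1 chooses $a_1\in\{0,1\}$. Players 2 and 3 choose $(c_2,x)$ and $(c_3,y)$ in $\{0,1\}\times U$. With brackets denoting indicators, the payoffs are
$$u_1=2[x\in U_1]+2c_2-a_1,\qquad u_j=e(x,y)+[c_j=a_1]\quad(j=2,3).$$

Action $0$ is strictly dominant for Player 1. Once $a_1$ is fixed, dominance forces $c_2=c_3=a_1$. It removes nothing else, because each vertex is the unique best response to itself. Player 1's default payoff is therefore $0$ for $x\in U_0$ and $2$ for $x\in U_1$. If she commits to action $1$, these payoffs become $1$ and $3$.

Condition (S) fails for both possible commitments. Condition (I) fails for $\Psi_1(0)=0$, since the identity is admissible and yields no gain.

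For $\Psi_1(0)=1$, an admissible pair of vertex bijections must preserve $e$, by the increasing-bijection argument above. The admissible pairs are thus exactly those in which both players apply the same automorphism of the disjoint union of the two graphs. Players 2 and 3 keep their payoffs. Player 1 gains unless a vertex of $U_1$ is sent into $U_0$, in which case she loses. By connectivity, an automorphism doing this exists iff the graphs are isomorphic.

So an SPI exists iff the graphs are not isomorphic. Adding players with zero payoffs and no influence extends the reduction to every $n\ge3$. Membership in $\mathsf{NP}$ would therefore put graph isomorphism in $\mathsf{coNP}$, which completes part 2. ∎
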